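\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textit{#1}}
\newcommand{\nset}{\mathbb{N}}
\newcommand{\rel}[1]{\mathcal{#1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\std}{std}

\begin{document}

\title{Rewriting systems and biautomatic structures for monoids arising from lattice congruences of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
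Cain, Gray \& Malheiro gave complete rewriting systems and biautomatic structures for the hypoplactic and sylvester monoids of finite rank. Both families arise, through standardization, from lattice congruences of the weak order on permutations. We treat every monoid that arises in this way. Each has a complete rewriting system with a regular language of normal forms, and we give a necessary and sufficient condition for it to be biautomatic. Among the uniform monoids of this kind, we also determine which are automatic and which admit finite complete rewriting systems. In particular, the $k$-twist monoids are biautomatic, whereas Baxter monoids of rank at least $3$ are not even automatic. We answer two open questions as well: right patience sorting monoids of rank at least $3$ are not biautomatic, and conjugacy in a homogeneous biautomatic monoid can be $\pspace$-complete.
\end{abstract}

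\section{Introduction}

Our purpose is to find out how far biautomaticity and finite complete rewriting systems extend among the relatives of the hypoplactic and sylvester monoids. The starting point is the work of Cain, Gray \& Malheiro \cite{cgm}, who proved that Chinese, hypoplactic, and sylvester monoids of finite rank are biautomatic, and gave complete rewriting systems for them, finite in the first two cases. Results of the same kind were later obtained for plactic monoids of other types \cite{cgm_crystal} and for patience sorting monoids \cite{cms}. These papers proceed one family at a time. We replace the hypoplactic and sylvester theorems by a classification.

The hypoplactic monoid \cite{novelli}, the sylvester monoid \cite{hnt}, and the Baxter monoid \cite{giraudo} share a feature: two words with the same content are equal precisely when their standardizations are related by a certain lattice congruence of the weak order. We call any monoid with this feature a \defterm{lattice monoid}, and allow the congruence to depend on the content. The congruences themselves were described by Reading \cite{reading_arcs}, and it follows quickly from his work that every lattice monoid has a complete rewriting system whose normal forms are the lexicographically least representatives (\S\ref{subsec:crs}). Our main result, Theorem~\ref{thm:main}, says exactly which lattice monoids are biautomatic. Biautomaticity fails if and only if there are letters $z_0>\dots>z_\ell$, with some $z_i$ and $z_{i+1}$ commuting in some context, such that $z_0^kz_1\cdots z_{\ell-1}z_\ell^k$ is a normal form for all $k$. When there are no such letters, the normal forms give a biautomatic structure.

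The best-known congruences belong to families defined uniformly for all symmetric groups, which Reading \cite{reading_hopf} studied in connection with Hopf algebras. Besides the three examples above, they include the $k$-twist congruences of Pilaud \cite{pilaud_brick} and the $k$-recoil congruences of Novelli, Reutenauer \& Thibon \cite{nrt}. For the resulting monoids, Theorem~\ref{thm:uniform} settles biautomaticity, automaticity, finite presentability, and the existence of finite complete rewriting systems, in every rank. Apart from free monoids, there are three kinds of behaviour, typified by the hypoplactic, sylvester, and Baxter monoids. Those of the third kind are not automatic in any rank $n\geq3$.

The right patience sorting monoids were shown by Cain, Malheiro \& Silva \cite{cms} to be automatic, and biautomatic in ranks $1$ and $2$. They asked about biautomaticity in higher ranks \cite[Question~6.6]{cms}. We give a negative answer in \S\ref{sec:rps}.

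Two of our techniques have earlier sources. Writing multiplication as a bounded composition of relations that each move one letter is the method used for the sylvester monoid in \cite[\S~5.2]{cgm}. Our negative results use the image in $\mathbb{Z}^n$ of the fellow traveller property of automatic semigroups \cite{campbell}. Multihomogeneous monoids that are not automatic were first constructed, for that purpose, in \cite{cgm_homogeneous}.

Some cases lie outside our results. Chinese monoids of rank at least $3$ are not lattice monoids, since the class $\{231,312,321\}$ is not an interval, and we add nothing to what \cite{cgm} proves about them. For lattice monoids that are not uniform, we characterize biautomaticity, but not one-sided automaticity or the existence of finite complete rewriting systems.

The introduction of \cite{cgm} closes by asking whether the exponential-time algorithm for conjugacy in biautomatic monoids can be improved for homogeneous ones. We show in \S\ref{sec:conjugacy} that the problem always lies in $\pspace$, and is $\pspace$-complete for some homogeneous biautomatic monoid. So polynomial time is not attainable in general unless $\mathrm{P}=\pspace$.

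\section{Preliminaries}

\subsection{Words and presentations}

Throughout, $A=\{1<\dots<n\}$ and $0\in\nset$. The \defterm{content} of $w\in A^*$ is the vector $\ev(w)=(|w|_1,\dots,|w|_n)\in\nset^n$, where $|w|_a$ counts the letters $a$ in $w$. Contents are compared componentwise. A \defterm{column} is a strictly decreasing word, and $w^{\rev}$ is the reverse of $w$. If $M$ is a quotient of $A^*$, then $u=_Mv$ means that $u$ and $v$ have the same image in $M$. We call $M$ \defterm{multihomogeneous} if this implies $\ev(u)=\ev(v)$, and \defterm{homogeneous} if it implies $|u|=|v|$. Our terminology for rewriting systems is that of \cite[\S~2.2]{cgm}; in particular, \defterm{complete} means noetherian and confluent.

\subsection{The weak order}

An \defterm{inversion} of a permutation, written as a word, is a pair $(t,s)$ with $t>s$ and $t$ to the left of $s$. It is a \defterm{descent} if $t$ and $s$ are adjacent. The \defterm{weak order} $\leq$ compares permutations of the same size by containment of their inversion sets. It is a lattice, and the elements covered by a permutation are obtained by exchanging the two entries of one of its descents.

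An \defterm{arc} is a triple $(s,t,\omega)$ with $s<t$, where the \defterm{side word} $\omega\in\{\lambda,\rho\}^*$ has one letter for each of $s+1,\dots,t-1$ in turn. The arc of a descent $(t,s)$ assigns $\lambda$ to the values lying to the left of the descent and $\rho$ to those lying to its right. A \defterm{subarc} is obtained by restricting $\omega$ to the values between $s'$ and $t'$, where $s\leq s'<t'\leq t$. The following result is due to Reading; see also \cite[\S~2]{pilaud_arcs}.

\begin{proposition}[{\cite[Proposition~2.3, Theorem~4.1, Corollary~4.5]{reading_arcs}}]\label{prop:reading}
Let $\theta$ be a lattice congruence of the weak order. Its classes are intervals, and there is a set $U$ of arcs such that exchanging the entries of a descent changes the $\theta$-class if and only if the arc of the descent lies in $U$. The sets $U$ arising in this way are exactly those closed under taking subarcs.
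\end{proposition}

An \defterm{occurrence} in a word $w$ is a pair $(a,i)$, standing for the $i$-th letter $a$ from the left. Number the occurrences $1,\dots,|w|$ in lexicographic order, and identify them with their numbers. Reading these numbers along $w$ gives a permutation $\std(w)$, the \defterm{standardization} of $w$. We use it to transfer inversions, descents, arcs, and the order $\leq$ to words of a given content. The standardizations of these words are the permutations with no inversion between occurrences of the same letter, so they form a lower set in the weak order.

We write $x\cdot ca\cdot y$, where $a<c$ are letters, for the displayed descent of the word $xcay$. Its side word is
\begin{equation}\label{eq:side}
\rho^{|y|_a}\Bigl(\prod_{a<b<c}\lambda^{|x|_b}\rho^{|y|_b}\Bigr)\lambda^{|x|_c},
\end{equation}
with the product taken in increasing order of $b$.

\subsection{Automaticity and rational relations}

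Let $B$ be a finite generating set for a monoid $M$, and let $K\subseteq B^*$ be a regular language mapping onto $M$. For $b\in B\cup\{\varepsilon\}$, put
\[
K_b=\{(u,v)\in K\times K: ub=_Mv\},\qquad {}_bK=\{(u,v)\in K\times K: bu=_Mv\}.
\]
A pair of words can be read as a single word of pairs of symbols once the shorter word is padded, either on the right or on the left. The pair $(B,K)$ is an \defterm{automatic structure} if every $K_b$ is regular with padding on the right. It is a \defterm{biautomatic structure} if every $K_b$ and ${}_bK$ is regular with either padding. A monoid is (bi)automatic if it has such a structure over some generating set.

Rational relations, those recognized by finite transducers, are closed under union, composition, inversion, reversal, and intersection with a product of regular languages \cite{berstel}. We shall use the following consequence of results of Frougny \& Sakarovitch \cite{frougny} and Hoffmann \& Thomas \cite{hoffmann}.

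\begin{proposition}[{\cite[Proposition~2.3]{cgm}}]\label{prop:rational}
A rational relation in which the lengths of related words differ by a bounded amount is regular with either padding.
\end{proposition}

\section{Lattice monoids}\label{sec:lattice}

\subsection{Movable and rigid descents}

\begin{definition}
A \defterm{lattice monoid of rank $n$} is a multihomogeneous quotient $M$ of $A^*$ with the following property. For each content $\mu$, there is a lattice congruence $\theta_\mu$ of the weak order such that words $u,v$ of content $\mu$ satisfy $u=_Mv$ if and only if $\std(u)\mathrel{\theta_\mu}\std(v)$.
\end{definition}

Fix a lattice monoid $M$. Since congruence classes are intervals and standardizations form a lower set, each element of $M$ has a least representative under $\leq$, and
\begin{equation}\label{eq:convex}
u\leq w\leq v\ \text{ and }\ u=_Mv\implies w=_Mv.
\end{equation}
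Call a descent $x\cdot ca\cdot y$ \defterm{movable} if $xcay=_Mxacy$, and \defterm{rigid} otherwise.

\begin{lemma}\label{lem:threshold}
If $x\cdot ca\cdot y$ is movable, $\ev(x)\leq\ev(x')$, and $\ev(y)\leq\ev(y')$, then $x'\cdot ca\cdot y'$ is movable. Moreover, there is $N\geq1$ such that the movability of $x\cdot ca\cdot y$ depends only on $a$, $c$, and the vectors $\ev(x)$ and $\ev(y)$ with their entries truncated at $N$.
\end{lemma}

\begin{proof}
The data $a,c,\ev(x),\ev(y)$ determine both the content of the word and the arc of the descent. By Proposition~\ref{prop:reading}, they determine movability. Multiplying on the left and right shows that, for fixed $a$ and $c$, the pairs $(\ev(x),\ev(y))$ giving movable descents form an upper set in $\nset^{2n}$. By Dickson's lemma, each of these sets has finitely many minimal elements. Let $N$ bound all their entries.
\end{proof}

We keep this $N$ from now on. The next lemma expresses closure under subarcs in terms of words.

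\begin{lemma}\label{lem:subarc}
Let $x\cdot c'a'\cdot y$ be rigid, and suppose that $xc'=pcq$ and $a'y=q'ar$, where $a'\leq a<c\leq c'$. Then $p'\cdot ca\cdot r'$ is rigid whenever $\ev(p')\leq\ev(p)$ and $\ev(r')\leq\ev(r)$.
\end{lemma}

\begin{proof}
Let $t$ and $s$ be the displayed occurrences of $c$ and $a$ in $pcqq'ar$. Form $X$ from $pq$ by deleting the letters $c$ from $q$ and appending $|q'|_a$ letters $a$. Form $Y$ from $q'r$ by deleting the letters $a$ from $q'$ and prefixing $|q|_c$ letters $c$. Then $XcaY$ has the same content as $xc'a'y$, and its displayed letters are the occurrences $t$ and $s$. Furthermore, $|X|_c=|p|_c$ and $|Y|_a=|r|_a$, while $|X|_b=|x|_b$ and $|Y|_b=|y|_b$ for $a<b<c$. By \eqref{eq:side}, the arc of $X\cdot ca\cdot Y$ is a subarc of the arc of $x\cdot c'a'\cdot y$. Hence $X\cdot ca\cdot Y$ is rigid. Since $\ev(p)\leq\ev(X)$ and $\ev(r)\leq\ev(Y)$, Lemma~\ref{lem:threshold} finishes the proof.
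\end{proof}

\subsection{Complete rewriting system}\label{subsec:crs}

Let $\rel{R}$ consist of the rules $xcay\to xacy$ for which $x\cdot ca\cdot y$ is movable. Let $L$ be the language of irreducible words, that is, of words whose descents are all rigid.

\begin{proposition}\label{prop:crs}
$(A,\rel{R})$ is a complete rewriting system presenting $M$. The language $L$ is regular, and consists of the least representative of each element, both for the weak order and for the lexicographic order.
\end{proposition}

\begin{proof}
Each rule holds in $M$ and removes an inversion, so the system is noetherian. Let $v$ be the least representative under $\leq$ of the element represented by $w$. If $w\neq v$, then $w$ covers some word $w'\geq v$, and $w'=_Mw$ by \eqref{eq:convex}. So $w$ is reducible. Thus $v$ is the only irreducible representative, and it follows that the system is confluent and presents $M$. Every rule decreases words lexicographically, so $v$ is also lexicographically least. By Lemma~\ref{lem:threshold}, the complement of $L$ is a finite union of regular languages $\{xcay:\ev(x)\geq\mu,\ \ev(y)\geq\nu\}$.
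\end{proof}

The same argument gives a way to construct lattice monoids. For each content, choose a set of arcs closed under subarcs, and call a descent movable if its arc lies outside the chosen set. The corresponding equivalence on $A^*$ is generated by exchanges at movable descents. So it is a congruence, and defines a lattice monoid, provided that movable descents stay movable when letters are added at either end of the word.

Write $a\ll c$ if $a<c$ and some descent $x\cdot ca\cdot y$ is movable. Let $T$ be the monoid generated by $A$ subject to $ca=ac$ for all $a\ll c$. Fix a word $g$ containing every letter at least $N$ times. By Lemma~\ref{lem:threshold}, $a\ll c$ if and only if $g\cdot ca\cdot g$ is movable. Hence
\begin{equation}\label{eq:trace}
u=_Mv\implies u=_Tv\implies gug=_Mgvg.
\end{equation}

\begin{lemma}\label{lem:widen}
If $a\ll c$, $a'\leq a$, and $c\leq c'$, then $a'\ll c'$.
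\end{lemma}

\begin{proof}
Otherwise $gg\cdot c'a'\cdot gg$ is rigid. Apply Lemma~\ref{lem:subarc} to a letter $c$ in the second factor $g$ and a letter $a$ in the third. It shows that $g\cdot ca\cdot g$ is rigid, a contradiction.
\end{proof}

\subsection{Biautomaticity}

\begin{definition}
A column $z_0z_1\cdots z_\ell$ with $\ell\geq1$ is \defterm{obstructive} if $z_{i+1}\ll z_i$ for some $i$, and $z_0^kz_1\cdots z_{\ell-1}z_\ell^k\in L$ for every $k\geq1$.
\end{definition}

By Lemma~\ref{lem:threshold}, it is enough to check the second condition for $k=N+1$. So only finitely many words have to be inspected to decide whether an obstructive column exists. We shall prove that $M$ is biautomatic exactly when none does.

\subsubsection{Multiplication by transducer}

We first show that, when there is no obstructive column, multiplying a normal form by a generator displaces only a bounded number of letters.

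\begin{lemma}\label{lem:chain}
Let $(t,s)$ be an inversion of a word $u$. There are occurrences $t=t_0,t_1,\dots,t_\ell=s$, appearing in this order in $u$, whose letters form a column $z_0z_1\cdots z_\ell$ with the following property. For each $i<\ell$, the factor of $u$ running from $t_i$ to $t_{i+1}$ inclusive contains a descent $c'a'$ with $a'\leq z_{i+1}<z_i\leq c'$.
\end{lemma}

\begin{proof}
Let $a$ be the letter of $s$. Suppose that $t_i$ lies to the left of $s$ and that $z_i>a$. Consider the first letter $a'$ after $t_i$ that is less than $z_i$. It lies at or before $s$, and the letter $c'$ just before it satisfies $c'\geq z_i$. If $a'>a$, let $t_{i+1}$ be this occurrence of $a'$ and continue. Otherwise put $t_{i+1}=s$ and stop.
\end{proof}

\begin{lemma}\label{lem:marked}
Suppose that there is no obstructive column. Let $u\in L$ and $\gamma\in A$, let $w$ be $u\gamma$ or $\gamma u$, and let $v$ be the normal form of $w$. Mark the first $N+1$ and the last $N+1$ occurrences of each letter. Then the unmarked occurrences appear in the same order in $w$ and in $v$.
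\end{lemma}

\begin{proof}
Since $v\leq w$, it suffices to show that an inversion $(t,s)$ of $w$ between unmarked occurrences is an inversion of $v$. The added letter $\gamma$ is marked, so $t$ and $s$ lie in $u$. Within $u$, at least $N$ copies of the letter of $t$ precede $t$, and at least $N$ copies of the letter of $s$ follow $s$.

Take $t_0,\dots,t_\ell$ and $z_0\cdots z_\ell$ from Lemma~\ref{lem:chain}, applied to $u$. For each $i$, the descent $c'a'$ given by that lemma is rigid in $u$, because $u\in L$. Applying Lemma~\ref{lem:subarc} to the occurrences $t_i$ and $t_{i+1}$, we find that the descent $z_iz_{i+1}$ of
\[
z_0^{N+1}z_1\cdots z_{\ell-1}z_\ell^{N+1}
\]
is rigid. So this word lies in $L$. As the column is not obstructive, $z_{i+1}\ll z_i$ fails for every $i$. Therefore no defining relation of $T$ can exchange $t_i$ and $t_{i+1}$. Since $v=_Tw$ by \eqref{eq:trace}, the occurrences $t_0,\dots,t_\ell$ keep their order in $v$.
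\end{proof}

A \defterm{slide} moves a single letter of a word to the left or to the right, by successive exchanges with its neighbours.

\begin{lemma}\label{lem:sort}
Let $w$ and $v$ have the same content, and suppose that all but $k$ marked occurrences appear in the same order in both. Then $w$ can be turned into $v$ by at most $k^2$ slides, in which every exchange puts two occurrences into the order they have in $v$.
\end{lemma}

\begin{proof}
Rename each occurrence by its position in $v$. We must then sort a permutation whose unmarked entries are increasing, using only exchanges that remove inversions. We use induction on $k$, the case $k=0$ being trivial.

Let $m$ be the least marked entry. Call the entries less than $m$ low and those greater than $m$ high. The low entries are unmarked and increasing, and any high entry to the left of a low one is marked. Working from right to left, slide each such high entry to just beyond the last low entry. It passes only low entries and possibly $m$. Next slide $m$ to position $m$. It passes only low entries if it moves right, and only high entries if it moves left. After these at most $k$ slides, the permutation begins with $1\cdots m$, and the remainder has $k-1$ marked entries. Finally, $k+(k-1)^2\leq k^2$.
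\end{proof}

Let $\rel{S}$ be the set of pairs of words related by a slide, possibly of length zero, in which every exchange preserves the element of $M$.

This relation is rational. Indeed, to recognize the pair $(xbqy,xqby)$, a transducer copies $x$, stores $b$, copies $q$, outputs $b$, and copies $y$. In its state it keeps the content, truncated at $N$, of the part of $xqy$ already read. It also keeps a guess at the truncated content of the part still to come. It checks that consecutive guesses are consistent with the letter read between them, and that the last guess is zero; this forces all the guesses to be correct. By Lemma~\ref{lem:threshold}, it can then test each exchange of $b$ with a letter of $q$. Leftward slides form the inverse relation.

\begin{proposition}\label{prop:sufficient}
If there is no obstructive column, then $(A,L)$ is a biautomatic structure for $M$.
\end{proposition}

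\begin{proof}
Let $w$ and $v$ be as in Lemma~\ref{lem:marked}, and put $k=2n(N+1)$. Lemma~\ref{lem:sort} turns $w$ into $v$ by at most $k^2$ slides. Since $v\leq w$, each exchange removes an inversion that $v$ does not have. So every intermediate word lies between $v$ and $w$, and equals $v$ in $M$ by \eqref{eq:convex}. Thus $(w,v)$ lies in the $k^2$-fold composition $\rel{S}^{k^2}$. Conversely, $\rel{S}$ relates only words that are equal in $M$. Composing from left to right, we obtain
\begin{align*}
L_\gamma&=(L\times L)\cap\bigl(\{(u,u\gamma):u\in A^*\}\circ\rel{S}^{k^2}\bigr),\\
{}_\gamma L&=(L\times L)\cap\bigl(\{(u,\gamma u):u\in A^*\}\circ\rel{S}^{k^2}\bigr).
\end{align*}
These relations are rational and change length by $1$, so Proposition~\ref{prop:rational} applies. The relations $L_\varepsilon$ and ${}_\varepsilon L$ are both the identity on $L$.
\end{proof}

\subsubsection{Paths of prefixes}

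For the converse we have to exclude every generating set and every language of representatives. Associate to a word over $A$ the set of contents of its prefixes, which is a path in $\nset^n$. Let $d(u,v)$ be the Hausdorff distance, in the maximum norm, between the paths of $u$ and $v$. The following lemma is not restricted to lattice monoids.

\begin{lemma}\label{lem:fellow}
Let $H$ be a multihomogeneous quotient of $A^*$. If $H$ is automatic, one can choose words $\widehat{w}=_Hw$ over $A$, depending only on the element represented by $w$, so that for each fixed $y$ the distance $d(\widehat{w},\widehat{wy})$ is bounded independently of $w$. If $H$ is biautomatic, the choice can be made so that the same holds for $d(\widehat{w},\widehat{xwy})$, for each fixed $x$ and $y$.
\end{lemma}

\begin{proof}
Let $(B,K)$ be an automatic structure. Content is a homomorphism on $H$, so paths and the distance $d$ also make sense for words over $B$. Let $b\in B$, and take an automaton with $m$ states recognizing $K_b$ with padding on the right. Suppose that, while accepting $(u,v)$, it has so far read the prefixes $p$ of $u$ and $q$ of $v$. From its current state it can reach an accepting state in fewer than $m$ steps. So there are words $p',q'$ of length less than $m$ with $pp'b=_Hqq'$. Then
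\[
\ev(p)-\ev(q)=\ev(q')-\ev(p')-\ev(b)
\]
takes only finitely many values. Hence $d$ is bounded on $K_b$. For a biautomatic structure, it is likewise bounded on ${}_bK$.

Choose a representative in $K$ for each element, and obtain $\widehat{w}$ from it by substituting a fixed word over $A$ for each letter of $B$. The substitution moves the path by a bounded distance. Now write $x$ and $y$ as products of elements of $B$, and use the triangle inequality.
\end{proof}

\begin{proposition}\label{prop:necessary}
If there is an obstructive column, then $M$ is not biautomatic.
\end{proposition}

\begin{proof}
Let $z_0\cdots z_\ell$ be obstructive, with $z_{i+1}\ll z_i$. Put $c=z_0$ and $a=z_\ell$, and let $f=z_1\cdots z_i$ and $h=z_{i+1}\cdots z_{\ell-1}$; either of these may be empty. Consider the words
\[
u_k=c^kfha^k,\qquad v_k=a^kh^{\rev}f^{\rev}c^k.
\]
They have the same content, $u_k$ lies in $L$, and $v_k$ has no inversions.

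Any word equal to $u_k$ in $M$ has all the inversions of $u_k$. So in such a word every $c$ precedes every $a$.

We claim that in any word $w=_Mv_k$ every $a$ precedes every $c$. Fix $j<\ell$. The last occurrence of $z_{j+1}$ and the first occurrence of $z_j$ have consecutive numbers $s$ and $s+1$, and are adjacent in $v_k$. Let $v'$ be obtained from $v_k$ by exchanging them. The arc $(s,s+1,\varepsilon)$ is a subarc of the arc of the rigid descent $z_jz_{j+1}$ of $u_k$. Hence $v'\neq_Mv_k$. If $(s+1,s)$ were an inversion of $w$, then $v_k\leq v'\leq w$, contrary to \eqref{eq:convex}. Thus the last $z_{j+1}$ precedes the first $z_j$ in $w$, for every $j$, and the claim follows.

Suppose that $M$ is biautomatic, and choose representatives as in Lemma~\ref{lem:fellow}. Then $\widehat{u_k}$ has a prefix with $k$ letters $c$ and no $a$, whereas every prefix of $\widehat{v_k}$ has either $k$ letters $a$ or no $c$. So $d(\widehat{u_k},\widehat{v_k})\geq k$.

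On the other hand, by Lemma~\ref{lem:widen}, every letter of $cf$ commutes in $T$ with every letter of $ha$. Therefore \eqref{eq:trace} gives
\[
gu_kg=_M(gh)\,a^kc^k\,(fg),\qquad gv_kg=_M(gf^{\rev})\,a^kc^k\,(h^{\rev}g).
\]
The words $f,g,h$ do not depend on $k$. By Lemma~\ref{lem:fellow}, both $\widehat{u_k}$ and $\widehat{v_k}$ stay within a bounded distance of $\widehat{a^kc^k}$. This is a contradiction.
\end{proof}

\subsubsection{The characterization}

Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} together give our main result.

\begin{theorem}\label{thm:main}
For a lattice monoid $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is biautomatic;
\item the lexicographically least representatives over $A$ form a biautomatic structure for $M$;
\item $M$ has no obstructive column.
\end{enumerate}
\end{theorem}

\begin{example}
Assign a set $\delta(b)\subseteq\{\lambda,\rho\}$ to each $b\in A$. Declare a descent movable if its arc assigns a member of $\delta(b)$ to some occurrence of some letter $b$. This defines a lattice monoid, whose congruences $\theta_\mu$ are permutree congruences \cite{permutrees}. For $k\geq2$, the word $z_0^kz_1\cdots z_{\ell-1}z_\ell^k$ lies in $L$ exactly when $\lambda\notin\delta(z_0)$ and $\rho\notin\delta(z_\ell)$. Also, $a\ll c$ exactly when $\rho\in\delta(a)$, or $\lambda\in\delta(c)$, or $\delta(b)\neq\emptyset$ for some $a<b<c$. So the monoid is biautomatic if and only if there are no letters $a<b<c$ with $\rho\notin\delta(a)$, $\delta(b)\neq\emptyset$, and $\lambda\notin\delta(c)$.
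\end{example}

\section{Uniform lattice monoids}

\subsection{Ideals of side words}

Let $I\subseteq\{\lambda,\rho\}^*$ be an \defterm{ideal}, meaning that it is closed under inserting letters anywhere in a word. Declare a descent movable if its side word \eqref{eq:side} lies in $I$. The complement of $I$ is closed under taking factors, and enlarging $x$ or $y$ only inserts letters into \eqref{eq:side}. So this defines a lattice monoid $M_n(I)$ of each rank $n$, which we call \defterm{uniform}. The underlying congruences are the translational and insertional families of \cite{reading_hopf}, although we shall not need this.

The side word of $x\cdot ca\cdot y$ contains $\rho$ when $y$ has a letter $b$ with $a\leq b<c$, and contains $\lambda$ when $x$ has a letter $b$ with $a<b\leq c$. Comparison with the usual defining relations gives the following examples. (For the first, recall that the hypoplactic congruence is the join of the sylvester and $\#$-sylvester congruences; see \cite{aird}.)
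\begin{center}
\begin{tabular}{ll}
Monoid & Generators of $I$\\\hline
hypoplactic \cite{novelli} & $\lambda$, $\rho$\\
$k$-recoil \cite{nrt} & all words of length $k$\\
sylvester \cite{hnt} & $\rho$\\
$\#$-sylvester \cite{giraudo} & $\lambda$\\
$k$-twist \cite{pilaud_brick} & $\rho^k$\\
Baxter \cite{giraudo} & $\lambda\rho$, $\rho\lambda$
\end{tabular}
\end{center}

One situation will need separate treatment twice. Suppose that $I\cap\rho^*\lambda^*=\emptyset$ and that $M_n(I)$ is not free. Choose $a\ll c$ with $c-a$ as small as possible. Then $c-a\geq2$, because descents between consecutive letters have side words in $\rho^*\lambda^*$. Among the letters $a,\dots,c$, only the pair $a,c$ can ever be exchanged. Put $b=a+1$ and
\begin{equation}\label{eq:g0}
g_0=b\,a^N(a+1)^N\cdots c^N\,b.
\end{equation}
Letters outside $a,\dots,c$ do not affect \eqref{eq:side}, so $g_0\cdot ca\cdot g_0$ is movable.

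\subsection{Finite complete rewriting systems}

Below, the empty word counts as a power of both $\lambda$ and $\rho$.

\begin{proposition}\label{prop:fcrs}
If $I$ contains a power of $\lambda$ and a power of $\rho$, then $M_n(I)$ is presented by a finite complete rewriting system over $A$.
\end{proposition}

\begin{proof}
There is $h\geq1$ such that $I$ contains all words of length at least $h$. A rigid descent $(t,s)$ therefore has $t-s\leq h$. In Lemma~\ref{lem:chain}, the descent $c'a'$ has its larger occurrence at least $t_i$ and its smaller one at most $t_{i+1}$. So every inversion $(t,s)$ of a word in $L$ has $t-s\leq D$, where $D=(n-1)h$. In such a word, an occurrence is thus the larger member of at most $D$ inversions, and the smaller member of at most $D$.

Let $w$ be a reducible word whose proper factors are all irreducible, and let $x\cdot ca\cdot y$ be a movable descent of $w$. Suppose that $y=y'b$ with $b\in A$. Since $x\cdot ca\cdot y'$ is rigid, we have $a\leq b<c$, and $y'$ has fewer than $h$ letters from $\{a,\dots,c-1\}$. In the irreducible word $ay$, each letter less than $a$ forms an inversion with the first letter, and each letter at least $c$ forms an inversion with the last letter. Hence $|y|\leq h+2D$. Symmetrically, $|x|\leq h+2D$.

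So there are finitely many such words $w$. The rules replacing each of them by its normal form hold in $M_n(I)$, decrease words lexicographically without changing length, and have $L$ as their set of irreducible words. They form the required system.
\end{proof}

\begin{proposition}\label{prop:notfp}
If $I$ contains no power of $\lambda$, or no power of $\rho$, then $M_n(I)$ is either free or not finitely presented.
\end{proposition}

\begin{proof}
Call a word \defterm{isolated} if no other word represents the same element, or equivalently if no two adjacent distinct letters in it can be exchanged. A finitely presented monoid has a finite presentation over any finite generating set. So if $M_n(I)$ is finitely presented, there is $m\geq1$ such that a word is isolated whenever its factors of length at most $m$ are. Assuming that $M_n(I)$ is not free, so that $n\geq2$, we give a counterexample for each $m$.

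Suppose first that $I$ meets $\rho^*\lambda^*$ and contains no power of $\lambda$. Choose $\rho^j\lambda^i\in I$ with $j$ least; then $j\geq1$. The first descent of $2^{i+1}12^m1^j$ is movable. A factor of length at most $m$ contains at most $j$ letters $1$, so any exchange in it has side word in $\rho^{j'}\lambda^*$ for some $j'<j$. Hence all these factors are isolated. If instead $I$ contains no power of $\rho$, choose $\rho^j\lambda^i\in I$ with $i$ least, and argue symmetrically with $2^i1^m21^{j+1}$.

Now suppose that $I\cap\rho^*\lambda^*=\emptyset$, and take $a,c,g_0$ as in \eqref{eq:g0}. The word $g_0a^mca^mg_0$ is not isolated. The only place in it where $a$ and $c$ are adjacent is at the central $c$. A factor of length at most $m$ containing that letter lies in $\{a,c\}^*$, so any exchange in it has side word in $\rho^*\lambda^*$. Again all the short factors are isolated.
\end{proof}

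\subsection{Automaticity and biautomaticity}

\begin{proposition}\label{prop:uniformbi}
If $I$ contains a power of $\lambda$ or a power of $\rho$, or if $n\leq2$, then $M_n(I)$ is biautomatic.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:main}. The side word of the first descent of $z_0^kz_1\cdots z_{\ell-1}z_\ell^k$ ends in $\lambda^{k-1}$, and that of the last descent begins with $\rho^{k-1}$. So no column is obstructive if $I$ contains a power of either letter. If $n\leq2$, the only candidate is $21$. But $1\ll2$ means that $I$ meets $\rho^*\lambda^*$, and then $2^k1^k$ is reducible for large $k$.
\end{proof}

\begin{proposition}\label{prop:notauto}
If $n\geq3$ and $I$ contains no power of $\lambda$ and no power of $\rho$, then $M_n(I)$ is either free or not automatic.
\end{proposition}

\begin{proof}
Suppose that $M=M_n(I)$ is not free. By Lemma~\ref{lem:fellow}, it is enough to find a word $y$ and words $u_k,v_k$ with $u_ky=_Mv_ky$, such that every representative of $u_k$ is at distance at least $k$ from every representative of $v_k$.

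Suppose first that $I$ meets $\rho^*\lambda^*$, and choose $p\geq1$ with $\rho^p\lambda^p\in I$. Put
\[
u_k=3^{p+k}21^k,\qquad v_k=3^p21^k3^k,\qquad y=1^p2^p.
\]
The possible exchanges in $u_k$ have side words $\lambda^{p+k-1}$ and $\rho^{k-1}$. Those in $v_k$ have side words $\lambda^{p-1}$, $\rho^{k-1}$, and $\lambda^{p+1}$. So both words are isolated. The prefix $3^{p+k}$ of $u_k$ has no letter $1$, while each prefix of $v_k$ has either $k$ letters $1$ or at most $p$ letters $3$. Thus $d(u_k,v_k)\geq k$. In $u_ky$, however, each of the last $k$ letters $3$ can slide past $21^k$, since every side word involved begins with $\rho^p$ and ends with $\lambda^p$. Hence $u_ky=_Mv_ky$.

Now suppose that $I\cap\rho^*\lambda^*=\emptyset$, and take $a,b,c,g_0$ as in \eqref{eq:g0}. Put $u_k=g_0c^ka^k$, $v_k=g_0a^kc^k$, and $y=g_0$, so that $u_ky=_Mv_ky$. For $z\in\{a,c\}^*$, every word equal to $g_0z$ ends in $bz$. This is because the final $b$ of $g_0$ cannot be exchanged with any letter present, and any exchange inside $z$ has side word in $\rho^*\lambda^*$. So each representative of $u_k$ has a prefix with $|g_0|_a$ letters $a$ and $|g_0|_c+k$ letters $c$. Every prefix of a representative of $v_k$ has either $|g_0|_a+k$ letters $a$ or at most $|g_0|_c$ letters $c$. The distance is again at least $k$.
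\end{proof}

Free monoids have all the properties under discussion. For the others, Propositions~\ref{prop:fcrs}--\ref{prop:notauto} give a complete answer.

\begin{theorem}\label{thm:uniform}
Let $M=M_n(I)$ be a uniform lattice monoid that is not free.
\begin{enumerate}
\item If $I$ meets both $\lambda^*$ and $\rho^*$, then $M$ is biautomatic and is presented by a finite complete rewriting system.
\item If $I$ meets exactly one of $\lambda^*$ and $\rho^*$, then $M$ is biautomatic but not finitely presented.
\item If $I$ meets neither, then $M$ is not finitely presented. It is biautomatic if $n=2$, and is not automatic if $n\geq3$.
\end{enumerate}
In particular, a uniform lattice monoid is automatic if and only if it is biautomatic, and is finitely presented if and only if it admits a finite complete rewriting system.
\end{theorem}

The hypoplactic and sylvester monoids are instances of parts~1 and~2, and for them $L$ is the language used in \cite{cgm}. The remaining examples in the table give the following.

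\begin{corollary}
In every finite rank, the $k$-twist monoids are biautomatic, and the $k$-recoil monoids are biautomatic and admit finite complete rewriting systems. The Baxter monoid of rank $n$ is biautomatic for $n\leq2$ and is not automatic for $n\geq3$.
\end{corollary}

\section{Right patience sorting monoid}\label{sec:rps}

We recall the definition from \cite[\S~3]{cms}. Read a word from left to right and distribute its letters into a row of piles. Each letter is added to the leftmost pile whose most recent letter is greater than or equal to it. If there is no such pile, it starts a new pile on the right. We record each pile as the word of its letters in order of arrival. Producing the same sequence of piles is a multihomogeneous congruence on $A^*$, and the quotient is the \defterm{right patience sorting monoid} $\mathrm{rps}_n$.

\begin{theorem}
For $n\geq3$, the monoid $\mathrm{rps}_n$ is not biautomatic.
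\end{theorem}

\begin{proof}
The words $u_k=2^k123^k$ and $v_k=213^k2^k$ produce the piles $(2^k1,\,2,\,3^k)$ and $(21,\,3^k2^k)$, respectively. Both $1u_k$ and $1v_k$ produce $(11,\,2^{k+1},\,3^k)$.

In any word equal to $u_k$, the letter $2$ of the second pile arrives only after the $1$, and so after all the other letters $2$. The third pile is started later still. So every prefix of such a word has either $k+1$ letters $2$ or no letter $3$. In any word equal to $v_k$, the prefix ending with the last $3$ has $k$ letters $3$ and at most one letter $2$. Hence any representatives of $u_k$ and $v_k$ are at distance at least $k$. Since $1u_k$ and $1v_k$ are equal in $\mathrm{rps}_n$, Lemma~\ref{lem:fellow} rules out a biautomatic structure.
\end{proof}

\section{Conjugacy}\label{sec:conjugacy}

Following Otto \cite{otto}, elements $u$ and $v$ of a monoid are \defterm{$o$-conjugate} if $ug=gv$ and $hu=vh$ for some elements $g$ and $h$. Machine simulations have been used to prove hardness results for automatic monoids by Lohrey \cite{lohrey}, and the undecidability of $o$-conjugacy in homogeneous monoids by Cain \& Malheiro \cite{cm}. Ours uses the standard presentation associated with a Mealy automaton.

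\begin{theorem}
In every biautomatic monoid, $o$-conjugacy is decidable in polynomial space. There is a homogeneous biautomatic monoid, presented by a finite complete rewriting system, in which it is $\pspace$-complete.
\end{theorem}

\begin{proof}
Let $(B,K)$ be a biautomatic structure, and let $u,v\in B^*$. To decide whether $ug=gv$ has a solution, guess words in $K$ representing $g$, the product of each suffix of $u$ with $g$, and the product of $g$ with each prefix of $v$. Guess them simultaneously, one letter of each at a time. Check them by running $|u|+|v|$ automata for the relations ${}_bK$ and $K_b$, and one for $K_\varepsilon$. This takes nondeterministic linear space, so Savitch's theorem gives the upper bound.

For the lower bound, fix a deterministic linear bounded automaton accepting a $\pspace$-complete language. Modify it so that it keeps a copy of its input, loops when it rejects, and on accepting clears its work tape and restarts. For each input $z$ we can then compute, in polynomial time, configurations $\alpha_z$ and $\beta_z$ of the same length with two properties: $\beta_z$ is reachable from $\alpha_z$ if and only if $z$ is accepted, and the successor of $\beta_z$ is $\alpha_z$.

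Write configurations as non-empty words over a finite alphabet, with the state attached to the scanned cell. Let $\Gamma$ be this alphabet together with a new symbol $\#$. There is a function $f:\Gamma^3\to\Gamma$ giving each symbol of the successor of $\alpha$ from the corresponding symbol of $\#\alpha\#$ and its two neighbours. Set $f(p,\#,q)=\#$ for all $p,q$. For $W=pqx_1\cdots x_m\in\Gamma^*$ with $m\geq1$, define
\[
F(W)=qx_1\cdots x_m\,f(p,q,x_1).
\]
Applying $F$ exactly $|\alpha|+1$ times to $\#\alpha\#$ produces $\#\alpha'\#$, where $\alpha'$ is the successor of $\alpha$. The intermediate words contain only one $\#$. So $\#\beta\#$ is an iterate of $\#\alpha\#$ under $F$ if and only if $\beta$ is reachable from $\alpha$.

Let $Q=\Gamma\cup\{[p,q]:p,q\in\Gamma\}$ and $\Sigma=\{\overline{x}:x\in\Gamma\}$. Let $H$ be presented over $Q\cup\Sigma$ by the rules
\[
x\overline{y}\to\overline{x}y,\qquad [p,q]\,\overline{x}\to\overline{f(p,q,x)}\,[q,x]\qquad(p,q,x,y\in\Gamma).
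\]
Each rule replaces a word in $Q\Sigma$ by one in $\Sigma Q$. So the system is noetherian and has no overlaps, and is therefore complete, with normal forms $\Sigma^*Q^*$. Left-multiplying a normal form by a letter of $Q$ takes one pass of a transducer from left to right. Right-multiplying by a letter of $\Sigma$ takes one pass from right to left. The other multiplications just attach a letter. By Proposition~\ref{prop:rational}, the homogeneous monoid $H$ is biautomatic.

Encode $W=pqx_1\cdots x_m$ by $\langle W\rangle=[p,q]x_1\cdots x_m$. Then
\[
\langle W\rangle\,\overline{y}=_H\overline{f(p,q,x_1)}\,\langle qx_1\cdots x_my\rangle.
\]
The letter emerging on the left is $\overline{y}$ precisely when the new encoded word is $F(W)$. Hence for each $k$ there is exactly one $w\in\Sigma^k$ such that the normal form of $\langle W\rangle w$ begins with $w$, and for this word $\langle W\rangle w=_Hw\langle F^k(W)\rangle$.

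Suppose that $\langle W\rangle g=_Hg\langle V\rangle$, where $g=ws$ with $w\in\Sigma^k$ and $s\in Q^*$. Comparing normal forms shows that $w$ is the word just described, and that $\langle F^k(W)\rangle s=s\langle V\rangle$ in the free monoid $Q^*$. So $\langle V\rangle$ is a cyclic shift of $\langle F^k(W)\rangle$. Each of these words has a single bracketed letter, at its start, and so $V=F^k(W)$. Thus $\langle W\rangle g=_Hg\langle V\rangle$ has a solution if and only if $V$ is an iterate of $W$. It follows that $\langle\#\alpha_z\#\rangle$ and $\langle\#\beta_z\#\rangle$ are $o$-conjugate if and only if $z$ is accepted.
\end{proof}

\end{document}
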